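\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{assumption}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\T{\mathbb{T}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\bh{\mathbf{h}}
\def\eps{\varepsilon}
\DeclareMathOperator{\gff}{GFF}
\DeclareMathOperator{\im}{Im}

\title{No linearity is needed to characterise the GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the planar Gaussian free field is the only conformally invariant Markov field whose law depends continuously on its boundary data. Here ``Markov'' means only that the conditional law in a subdomain is that of the same model, with the boundary data that have been revealed. Earlier characterisations postulate that the field splits into a harmonic function and a centred remainder. We assume no such decomposition and no moments. The boundary data lie in a Sobolev space of arbitrary negative order, in which the field is required to have continuous traces on smooth curves. Continuity in the data cannot be dropped: we show that a cubic polynomial in three independent free fields is a conformally invariant Markov field. The main idea is to obtain harmonicity by homogenising rapidly oscillating boundary data.
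\end{abstract}

\section{Introduction}

The \textbf{Gaussian free field} (GFF) describes the fluctuations of many planar random surfaces. One would like to explain this in the way that Schramm \cite{Sch} explained the appearance of SLE, from \textbf{conformal invariance} and a \textbf{Markov property}. In Schramm's theorem the Markov property says only that what remains after an exploration is the same model in a smaller domain. A lattice height function with nearest neighbour interactions has exactly this property: given the heights outside a region, the heights inside follow the same model with new boundary data. Their law depends on these data in a complicated and nonlinear way.

The known characterisations of the GFF start from much more. Berestycki, Powell and Ray assume that in each subdomain the field is the sum of a \emph{harmonic} function and an \emph{independent} copy of the zero boundary field. They deduce that it is a GFF from four moments in \cite{BPR1}, and from $(1+\eps)$ moments in \cite{BPR2}. Aru and Powell \cite{AP} replace conformal invariance by scaling and treat every dimension. They also ask, in the comments after their main theorem, whether harmonicity can be relaxed. Aru and Woessner \cite{AW} replace independence by conditions on conditional moments, but still assume a harmonic conditional mean and a deterministic conditional variance. Thus the Laplacian is an input in all these results. In concrete models it is a hard-won output: for the six-vertex model, harmonicity is the core of the recent convergence proofs \cite{DKLM,ADHLM}.

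In this article we derive the linear structure from the Markov property in Schramm's sense, which for random fields goes back to Nelson \cite{Nel}. To state it we need boundary values.

Fix any $s>0$. Let $\D$, $\T$ and $\H$ be the unit disc, the unit circle and the upper half plane. Let $H^{-s}$ be the space of real distributions on $\T$ with
\[\|f\|^2:=\sum_{k\in\mathbb Z}(1+k^2)^{-s}|\hat f(k)|^2<\infty.\]
A \emph{curve} is a $C^\infty$ embedding of $\T$ in $\C$, and a \emph{domain} is the inside of a curve. A \emph{path of curves} is a family $(\gamma_t)_{t\in[0,1]}$ of curves such that $\gamma_t(x)$ is smooth in $(t,x)$. Distributions are composed with diffeomorphisms as if they were functions, so that $H^{-s}(\partial D)$ makes sense for any domain $D$.

\begin{defn}\label{def:field}
A \textbf{field} in a domain $D$ is a random distribution $h$ on $D$, together with an $H^{-s}$-valued random variable $h_\gamma$ (its \textbf{trace}) for each curve $\gamma$ in $\overline D$, such that:
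\begin{enumerate}[(a)]
\item for every path of curves in $\overline D$, the process $t\mapsto h_{\gamma_t}$ has a continuous modification, which we always use;
\item if $(t,x)\mapsto\gamma_t(x)$ is a diffeomorphism onto a closed annulus in $D$, then the pull-back of $h$ under it is a.s.\ the distribution $\phi\mapsto\int_0^1(h_{\gamma_t},\phi(t,\cdot))\,dt$.
\end{enumerate}
\end{defn}

The traces are determined by $h$ and are compatible with reparametrisation (Lemma \ref{lem:local}). Hence $h|_{\partial U}\in H^{-s}(\partial U)$ is defined for every domain $U\subset D$.

Suppose that for each domain $D$ and each $f\in H^{-s}(\partial D)$ we are given the law $\Gamma^{D,f}$ of a field in $D$, and that this is a Borel function of $f$.

\begin{assumption}\label{ass}
The following hold for all $D$ and $f$, where $h$ has law $\Gamma^{D,f}$.
\begin{enumerate}[(i)]
\item \textbf{(Boundary values)} $h|_{\partial D}=f$ a.s.
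\item \textbf{(Continuity)} Let $f_n\to f$ in $H^{-s}(\partial D)$, and let $\gamma^n,\gamma$ be paths of curves in $\overline D$ with $\gamma^n\to\gamma$ in $C^\infty$. Then the law of $(h_{\gamma^n_t})_t$ under $\Gamma^{D,f_n}$ converges weakly in $C([0,1],H^{-s})$ to the law of $(h_{\gamma_t})_t$ under $\Gamma^{D,f}$.
\item \textbf{(Conformal invariance)} If $\psi:D'\to D$ is a conformal bijection between domains, then $h\circ\psi$ has law $\Gamma^{D',f\circ\psi}$.
\item \textbf{(Markov property)} If $U$ is a domain with $\overline U\subset D$, then the conditional law of $h|_U$ given $h|_{D\setminus\overline U}$ is $\Gamma^{U,g}$, where $g=h|_{\partial U}$.
\end{enumerate}
\end{assumption}

Nothing here says how $\Gamma^{D,f}$ changes when a function, or even a constant, is added to $f$. No integrability, monotonicity or reflection symmetry is assumed. Condition (ii) is a Feller property. It is what one expects of a scaling limit which depends only on the limit of the discrete boundary data.

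Our hypotheses are not formally weaker than those of \cite{BPR2}. We drop the whole additive structure, but we ask for continuous traces, whereas the moments in \cite{BPR2} serve to \emph{prove} continuity of circle averages. So we do not settle the question on minimal moments in the form in which it is posed there. Continuity of traces is not itself a restriction on tails: it holds for the GFF multiplied by any random variable.

We write $\cH_Df$ for the harmonic extension of $f$ to $D$, omitting $D$ when it is clear. We write $G_D$ for the Dirichlet Green function, normalised by $G_D(z,w)\sim\frac1{2\pi}\log\frac1{|z-w|}$.

\begin{defn}
The zero boundary GFF $h^D_{\gff}$ is the centred Gaussian random distribution on $D$ with covariance kernel $G_D$.
\end{defn}

Most of the work goes into the following statement.

\begin{prop}\label{prop:main}
Under Assumptions \ref{ass} there is $\sigma\ge0$ with the following property. For all $f\in H^{-s}$ and $r\in(0,1)$, if $h$ has law $\Gamma^{\D,f}$, then $\cH_{r\D}(h|_{r\T})$ is a Gaussian function on $r\D$ with mean $\cH_\D f$ and covariance $\sigma^2(G_\D-G_{r\D})$.
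\end{prop}

Our main result follows quickly from it.

\begin{thm}\label{thm:main}
A family $(\Gamma^{D,f})$ satisfies Assumptions \ref{ass} if and only if there is $\sigma\geq0$ such that, for all $D$ and $f$, $\Gamma^{D,f}$ is the law of $\cH_Df+\sigma h^D_{\gff}$.
\end{thm}

One might suspect that (ii) is only a technical convenience, or that it serves only to prevent $\sigma$ from being random. This is not so.

\begin{thm}\label{thm:counter}
There is a Borel family $(\Gamma^{D,f})$ satisfying (i), (iii) and (iv) for which $\Gamma^{D,0}$ is the law of
\[h_1h_2h_3+h_1+2h_2,\]
where $h_1,h_2,h_3$ are independent copies of $h^D_{\gff}$. This field has moments of all orders and covariance $G_D^3+5G_D$. It is neither Gaussian nor a mixture of multiples of the GFF.
\end{thm}

\paragraph{Proof idea:} As in \cite{BPR2}, we explore the field from the boundary of $\H$ and record a sine-average, which we call the \textbf{mass}. In \cite{BPR2} independence of increments comes with the hypotheses. Here we must find out both the drift and the quadratic variation of the mass.

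\emph{Sketch of proof of Proposition \ref{prop:main}.} Suppose that for some compactly supported data $f_0$, exploring a bump changes the mass by a nonzero amount on average. Place $n$ copies of $f_0$, each of width of order $1/n$, along $[0,1]$, and explore a bump above each of them. The hull that we remove disappears as $n\to\infty$, while the mass of the boundary data changes by a quantity of order one. By (ii) and (iv), one and the same field then has two different boundary values. This contradiction shows that harmonic extensions are local martingales (Section \ref{sec:mart}). Stopping keeps every variable bounded, which is why no moments are needed.

To find the quadratic variation, we add a second, tiny bump where the data vanish. We compute the correlation of the two masses twice, exploring the bumps in either order. By (ii), the tiny bump always sees the same picture, that of $\Gamma^{\H,0}$. Comparing the two answers gives a deterministic quadratic variation, and hence Gaussianity (Section \ref{sec:gauss}).

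\emph{Sketch of proof of Theorem \ref{thm:counter}.} The triple $(h_1,h_2,h_3)$ is Markov. The polynomial is chosen so that its fine structure along a curve reveals the traces of all three fields there (Section \ref{sec:poly}). Hence it inherits the Markov property.

\medskip
Several of the ideas have antecedents. That weak continuity under oscillations forces linearity is a familiar principle in compensated compactness \cite{Tar}. Exploring in two orders recalls Dub\'edat's commutation relations \cite{Dub}, and getting Gaussianity from linear regressions recalls Williams' theorem on continuous harnesses (see \cite{MY}). For the GFF itself, the martingales of harmonic extensions are well known \cite{SS,HN}. Lemma \ref{lem:decode} rests on the operator product expansion for Wick polynomials \cite{KM}.

\begin{remark}
The condition $s>0$ is sharp. Take $s=0$, and let $F:\R\to\R$ be a bi-Lipschitz bijection that is not affine. The deterministic fields $F(\cH_D(F^{-1}(f)))$ then satisfy Assumptions \ref{ass}, by Lemma \ref{lem:harm} with the Hardy space in place of the Bergman space. They are not harmonic in general.
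\end{remark}

In the light of \cite{AP,BPR2}, two further relaxations seem worth considering.

\begin{question}
Does Theorem \ref{thm:main} hold if traces are only continuous in probability? Can conformal maps be replaced by similarities, so that the statement makes sense in every dimension?
\end{question}

\section{Preliminary facts and estimates}

We use freely that conformal maps between domains extend to smooth diffeomorphisms of the closures, and that the normalised Riemann map depends continuously on the boundary curve in the $C^\infty$ topology \cite{Bell,Pom}. We also use that $(f,\alpha)\mapsto f\circ\alpha$ is jointly continuous, for $f\in H^{-s}$ and $\alpha$ a diffeomorphism of $\T$.

\subsection{Traces}

\begin{lemma}\label{lem:local}
The trace $h_\gamma$ of a field is a.s.\ a Borel function of the restriction of $h$ to any neighbourhood of $\gamma$, and this function does not depend on the law of $h$. Traces are \textbf{local}: if $\gamma'=\gamma\circ\alpha$ on an open arc, then $h_{\gamma'}=h_\gamma\circ\alpha$ on this arc a.s.
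\end{lemma}

\begin{proof}
We may take $D=\D$. If $\gamma$ lies in $\D$, apply Definition \ref{def:field} to $\gamma+t\delta\mathbf n$, where $\mathbf n$ is a unit normal and $\delta$ is small. Testing against an approximate point mass at $t=0$ expresses $h_\gamma$ as an a.s.\ limit of averages of $h$. On an arc, these averages depend only on that arc, which gives locality. For a general curve use $h_\gamma=\lim_{r\uparrow1}h_{r\gamma}$.
\end{proof}

\begin{lemma}\label{lem:harm}
For $f\in H^{-s}$, the function $\cH_\D f$ is a deterministic field with boundary value $f$. The map $(f,\gamma)\mapsto(\cH_\D f)_\gamma$ is jointly continuous.
\end{lemma}

\begin{proof}
Write $\gamma=\psi\circ\alpha$, where $\psi$ maps $\D$ conformally onto the inside of $\gamma$ and $\alpha$ is a diffeomorphism of $\T$. For holomorphic $F$, the squared $H^{-s}$ norm of the boundary value is comparable to the Bergman integral $\int_\D|F|^2(1-|z|^2)^{2s-1}$. By Littlewood's subordination theorem, composition with $\psi:\D\to\D$ is bounded for this norm, uniformly while $|\psi(0)|$ stays away from $1$ \cite[Chapter 3]{CM}. So the maps $f\mapsto(\cH f)\circ\gamma$, defined on trigonometric polynomials, extend to operators on $H^{-s}$ that are uniformly bounded along any convergent sequence of curves. All the claims are clear for trigonometric polynomials, and follow by density.
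\end{proof}

In particular the restriction of $\cH_Df$ to a domain $U\subset D$ has a boundary value in $H^{-s}(\partial U)$, of which it is the harmonic extension. Boundary values are limits along inner parallel curves. Therefore, if two such harmonic functions are defined in domains that agree near a boundary point, and their difference tends to zero at the boundary near that point, then their boundary values agree near that point.

\subsection{Subdomains that touch the boundary}

From here to the end of Section \ref{sec:gauss}, Assumptions \ref{ass} are in force. For a domain $U\subset D$, let $\cF_U$ be the $\sigma$-algebra generated by the traces on curves in $\overline D\setminus U$.

\begin{lemma}\label{lem:markov}
For every domain $U\subset D$, the conditional law of $h|_U$ given $\cF_U$ is $\Gamma^{U,g}$, where $g=h|_{\partial U}$.
\end{lemma}

\begin{proof}
Let $F$ be a bounded continuous function of finitely many pairings with test functions in $\D$. After a M\"obius map, their supports lie in an annulus foliated by concentric circles. So $f\mapsto\Gamma^{\D,f}(F)$ is continuous, by Definition \ref{def:field}(b) and (ii).

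Let $\psi:\D\to U$ be conformal, let $\psi_r(z)=\psi(rz)$, and let $g_r$ be the trace of $h$ on $\psi_r|_\T$. For $r<1$, any bounded $\cF_U$-measurable $Z$ is a function of $h$ outside $\psi_r(\overline\D)$, by Lemma \ref{lem:local}. Hence (iii) and (iv) give
\[\E[ZF(h\circ\psi_r)]=\E[Z\,\Gamma^{\D,g_r}(F)].\]
As $r\uparrow1$ we have $g_r\to g_1$ and $h\circ\psi_r\to h\circ\psi$ a.s., and the claim follows.
\end{proof}

\subsection{Sobolev estimates on the line}

We identify $\H$ with $\D$ by the M\"obius map sending $x\in\R$ to $e^{i\theta(x)}$, where $\theta(x)=2\arctan x$. Thus $H^{-s}$ is a space of distributions on $\R\cup\{\infty\}$, in which $C_c^\infty(\R)$ is dense. We write $\|\cdot\|_\R$ for the usual norm of $H^{-s}(\R)$. It is equivalent to $\|\cdot\|$ on distributions supported in a fixed bounded interval.

\begin{lemma}\label{lem:sob}
\begin{enumerate}[(a)]
\item Let $e_1,\dots,e_n$ be supported in $[-A,A]$, and let $x_1,\dots,x_n\in\R$ be at mutual distances at least $4A$. Then $T=\sum_ie_i(\cdot-x_i)$ satisfies, with $C=C(A,s)$,
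\[\|T\|_\R^2\le C\sum_i\|e_i\|_\R^2,\qquad\|T\|^2\le C\sum_i\frac{\|e_i\|_\R^2}{1+x_i^2}.\]
\item For every $A$ there are a compact set $\mathcal K\subset H^{-s}$ and numbers $\eps_N\to0$ such that the following holds for $N\ge1$. If $T$ is supported in $[-AN,AN]$ and $\|T\|_\R^2\le AN$, then $T(N\cdot)$ is within $\eps_N$ of $\mathcal K$.
\item If $T\in H^{-s}$ has compact support in $\R\setminus\{0\}$, then $\|T(\eps\,\cdot)\|\to0$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\chi\in C_c^\infty(-2A,2A)$ equal $1$ near $[-A,A]$, and put $\chi_i=\chi(\cdot-x_i)$. By duality it suffices to show that
\[\sum_i\|\chi_i\phi\|^2_{H^s(\R)}\le C\|\phi\|^2_{H^s(\R)},\qquad\sum_i(1+x_i^2)\|\chi_i\,\theta'\,(\phi\circ\theta)\|^2_{H^s(\R)}\le C\|\phi\|^2_{H^s(\T)}.\]
By interpolation we may assume that $s$ is a nonnegative integer. The first bound is then clear, since the $\chi_i$ have disjoint supports. For the second, all derivatives of $\theta'(x)=2/(1+x^2)$ are $O(\theta')$. So the $i$th term is at most $C\sum_{l\le s}\int_{\mathrm{supp}\,\chi_i}|\phi^{(l)}\circ\theta|^2\,\theta'$, and we sum over $i$.

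(b) With the unitary Fourier transform,
\begin{equation}\label{eq:dilate}
\|T(N\cdot)\|_\R^2=\frac1N\int|\hat T(k)|^2(1+N^2k^2)^{-s}\,dk.
\end{equation}
Let $\chi\in C_c^\infty(-1,1)$ have integral one. The functions $(\chi*T)(N\cdot)$ are supported in $[-A-1,A+1]$ and are bounded in $L^2$ uniformly in $N$ and $T$. Since $s>0$, they lie in a compact subset of $H^{-s}$. By \eqref{eq:dilate},
\[\|(T-\chi*T)(N\cdot)\|_\R^2\le A\sup_k\Big|1-\frac{\hat\chi(k)}{\hat\chi(0)}\Big|^2\Big(\frac{1+k^2}{1+N^2k^2}\Big)^s.\]
This tends to zero. Indeed both factors are bounded, the first is small near $k=0$, and the second tends to zero uniformly away from $k=0$.

(c) The map $x\mapsto-1/x$ is a rotation of $\T$. It turns $T(\eps\,\cdot)$ into $T'(\cdot/\eps)$ with $T'$ compactly supported, and we apply \eqref{eq:dilate}.
\end{proof}

\subsection{Explorations}

An \textbf{exploration} of $D$ is a path of curves $(\gamma_t)$ whose insides $U_t$ decrease from $U_0=D$, and such that $\gamma_t=\gamma_0$ on some open arc for all $t$. We call the image $I\subset\partial D$ of this arc the \emph{untouched arc}. Under $\Gamma^{D,f}$ we put
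\[X_t:=h_{\gamma_t},\qquad\xi_t:=\cH_{U_t}(h|_{\partial U_t})-\cH_Df\quad\text{in }U_t.\]
By locality the boundary value of $\xi_t$ vanishes on $I$. Lemma \ref{lem:harm} and Poisson's formula show that $\xi_t$ extends continuously by zero to $I$, and that for each compact $Q\subset U_1\cup I$,
\begin{equation}\label{eq:xi}
\xi_t|_Q\in C(Q)\text{ is a continuous function of }(t,X_0,X_t),\qquad\sup_Q|\xi_t|\le C_Q(\|X_0\|+\|X_t\|).
\end{equation}
Stopping times take values in $[0,1]$ and refer to the canonical filtration of $X$. We call $\tau$ \emph{localising} if $\sup_{t\le\tau}\|X_t\|$ is a.s.\ bounded by a constant. The basic example is
\[T_\lambda(X):=\inf\{t:\|X_t\|\ge\lambda\}\wedge1.\]
For a fixed trajectory $X$, the map $T_\lambda$ is continuous at $X$ unless $\lambda$ is one of the countably many jumps of $\lambda\mapsto T_\lambda(X)$.

An exploration of $\H$ is \emph{standard} if $\gamma_0$ is the identity, $\gamma_t(x)=x$ for $|x|\ge1/2$, and $|\gamma_t(x)|\le1/2$ for $|x|\le1/2$. Every exploration can be made standard by a conformal map and a reparametrisation, with any given point of $I$ sent to $\infty$. In the standard case let $\Phi_t:U_t\to\H$ be the conformal map with $\Phi_t(z)-z\to0$ at $\infty$. It extends by reflection to $|z|>1/2$, moves points by $O(1)$, and sends $\gamma_t([-\frac12,\frac12])$ into $[-1,1]$. For $|z|\ge1$,
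\begin{equation}\label{eq:hydro}
\Phi_t(z)=z+a_t/z+O(|z|^{-2}),\qquad\Phi_t'(z)=1+O(|z|^{-2}),
\end{equation}
where $a_t\in[0,1/4]$ is the half plane capacity and the constants are universal \cite[Section 3.4]{Law}.

Let $v$ be bounded and harmonic near $\infty$ in $\H$, and zero on the real line there. Its \textbf{mass} is
\[m(v):=\lim_{y\to\infty}\pi y\,v(iy)=2r\int_0^\pi\sin(\theta)\,v(re^{i\theta})\,d\theta\qquad(r\text{ large}).\]
This is a multiple of a sine-average of \cite{BPR2}, and in the disc it is a multiple of the normal derivative at the point corresponding to $\infty$. It is unchanged by composition with $\Phi_t$ or with a real translation. For compactly supported $g$ we have $m(\cH g)=\int_\R g$, and we denote this by $m(g)$. For a standard exploration we set
\[N_t:=m(\xi_t).\]

\section{Oscillating boundary data and martingales}\label{sec:mart}

\begin{prop}\label{prop:mart}
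Consider any exploration of $D$, under any $\Gamma^{D,f}$. If $\tau$ is localising and $z\in U_1$, then $(\xi_{t\wedge\tau}(z))_t$ is a bounded continuous martingale.
\end{prop}

We first treat the mass, for stopping rules that are randomised so as to be continuous. Fix a standard exploration and write $\E^f$ for expectation under $\Gamma^{\H,f}$. Fix $K>0$, $k\ge1$, times $0\le t_1<t_2\le1$, and a continuous function $Z$ of $X|_{[0,t_1]}$ with values in $[0,1]$. Let $\lambda$ and $\zeta$ be uniform on $[K,K+1/k]$ and $[0,1]$, independent of each other and of $h$. Put
\[\tau:=T_\lambda\wedge t_2\ \text{ if }\zeta<Z,\qquad\tau:=T_\lambda\wedge t_1\ \text{ otherwise}.\]

\begin{lemma}\label{lem:drift}
We have $\E^f[N_\tau]=0$ whenever $\|f\|<K$.
\end{lemma}

\begin{proof}
After averaging over $(\lambda,\zeta)$, the variable $N_\tau$ is a bounded continuous function of $X$ on $\{\|X_0\|<K\}$. By (ii), $b(f):=\E^f[N_\tau]$ is therefore continuous on $\{\|f\|<K\}$. Suppose that $b$ takes a positive value (the negative case is identical). Then there are $R\ge1$, a smooth $f_0$ supported in $[-R,R]$, and $\beta,\delta>0$ such that
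\begin{equation}\label{eq:beta}
\|f-f_0\|<\delta\quad\Longrightarrow\quad\|f\|<K\ \text{ and }\ b(f)\ge\beta.
\end{equation}

Let $g_t:=X_t\circ(\Phi_t\circ\gamma_t)^{-1}$ be the boundary data at time $t$, mapped back to $\R$. If $f$ has compact support then so does $g_t$, and
\begin{equation}\label{eq:mass}
N_t=m(g_t)-m(f).
\end{equation}
Fix a bounded continuous $F$ on $H^{-s}$. For a curve $\kappa$ in $\H$ let $V(f,\kappa):=\E^f[F(h_\kappa)]$, which is jointly continuous by (ii). If $\kappa$ lies in $U_1$, then $V(g_t,\Phi_t\circ\kappa)=\E^f[F(h_\kappa)\mid\cF_{U_t}]$ by Lemma \ref{lem:markov} and (iii). This is a bounded continuous martingale, so
\begin{equation}\label{eq:V}
V(f,\kappa)=\E^f[V(g_\tau,\Phi_\tau\circ\kappa)].
\end{equation}

\emph{Step 1: exploring $n$ copies of $f_0$.} Let $L$ be large. We define data $g^j$ and marked points $x^j_1,\dots,x^j_n$ for $0\le j\le n$, starting from
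\[x_i^0=iL,\qquad g^0=\sum_{i=1}^nf_0(\cdot-iL).\]
At step $j\ge1$ put $x=x_j^{j-1}$. Sample a new field with boundary data $g^{j-1}(x+\cdot)$, and run the exploration up to time $\tau$ with new variables $\lambda,\zeta$. Then set
\[g^j=g_\tau(\cdot-x),\qquad\varphi_j(z)=x+\Phi_\tau(z-x),\qquad x^j_j=x,\qquad x_i^j=\varphi_j(x_i^{j-1})\quad(i\ne j).\]

\emph{Step 2: the copies barely interact.} We show by induction on $j$ that the following hold a.s., once $L$ is large. Here and below the constants do not depend on $L$, $n$ or $j$.
\begin{enumerate}[(1)]
\item $L/2\le x^j_{i+1}-x^j_i\le2L$ for all $i$.
\item $g^j=\sum_ie_i^j(\cdot-x_i^j)$, where $e_i^j$ is supported in $[-6R,6R]$ and $\|e^j_i\|_\R\le C$. For $i>j$, the piece $e_i^j$ is supported in $[-2R,2R]$ and $\|e_i^j-f_0\|\le C/L^2$.
\item If $j<n$, then $\|g^j(x_{j+1}^j+\cdot)-f_0\|<\delta$.
\end{enumerate}
By Lemma \ref{lem:sob}(a), statements (1) and (2) bound the norm in (3) by $C/L$, so they imply (3). They are clear for $j=0$. Suppose that all three statements hold at all times before $j$.

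By \eqref{eq:hydro}, a step $l\notin\{i,i+1\}$ multiplies the $i$th gap by $1+O(L^{-2}|i-l|^{-2})$. The steps $l=i$ and $l=i+1$ change it by $O(1/L)$. So the gap is $L+O(1/L)$ at time $j$, which proves (1).

Next let $0\le j'<j$ and $i\notin\{j'+1,\dots,j\}$, and consider
\[S(z):=\varphi_j\circ\dots\circ\varphi_{j'+1}(x_i^{j'}+z)-x_i^j,\qquad|z|\le L/8.\]
As long as the partial compositions have derivative at most $2$ in modulus, the image of this disc before step $l$ is within $L/4$ of $x_i^{l-1}$. It is then at distance at least $|i-l|L/4$ from $x_l^{l-1}$, so that $\varphi_l'=1+O(L^{-2}|i-l|^{-2})$ on it. These errors are summable. Hence $S$ is holomorphic on the disc, $S(0)=0$ and $S'=1+O(L^{-2})$. By Cauchy's estimates $S$ is within $O(L^{-2})$ of the identity in each $C^p([-6R,6R])$.

By locality, step $l$ only transports the pieces with $i\ne l$ by $\varphi_l$. Thus $e_i^j=f_0\circ S^{-1}$ for $i>j$ (with $j'=0$), and $e_i^j=e_i^i\circ S^{-1}$ for $i<j$ (with $j'=i$). Finally, in the notation of step $i$,
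\[e_i^i=(X_\tau-X_0+e_i^{i-1})\circ(\Phi_\tau\circ\gamma_\tau)^{-1}.\]
Here $X_\tau-X_0$ is supported in $[-\frac12,\frac12]$, and has norm at most $2K+1$ by (3) and \eqref{eq:beta}. The maps $\Phi_t\circ\gamma_t$ form a compact family of diffeomorphisms. So $e_i^i$ is supported in $[-3R,3R]$, and its norm is bounded in terms of $K$, $f_0$ and the exploration alone. This proves (2).

\emph{Step 3: rescaling.} Fix $L$, put $N=nL$, and let
\[f_n:=g^0(N\cdot),\qquad u_n:=g^n(N\cdot).\]
Each step moves $x_1^j$ by $O(1/L)$, so both distributions are supported in $[-3,3]$. By Lemma \ref{lem:sob}(a) and (b), they are within $o(1)$ of a fixed compact set. It follows that $f_n$ converges in $H^{-s}$ to its distributional limit $f_\infty:=L^{-1}m(f_0)\mathbf 1_{[0,1]}$, and that along a subsequence $u_n$ converges in law to some $u$.

By (3), \eqref{eq:beta} and \eqref{eq:mass}, each step increases the expected mass by at least $\beta$. The variables $m(u_n)=m(g^n)/N$ are uniformly bounded, so
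\begin{equation}\label{eq:gain}
\E[m(u)]\ge m(f_\infty)+\beta/L.
\end{equation}

On the other hand, fix $c>0$. Each $\varphi_j$ moves points of imaginary part at least $cN/2$ by $O(1/(cN))$, and there are fewer than $N$ steps. Hence
\[N^{-1}\varphi_j\circ\dots\circ\varphi_1(Nz)=z+O(1/(cN))\]
for large $n$, uniformly in $j\le n$ and $\im z\geq c$. Given a curve $\kappa$ in $\H$, the curves $\kappa_n:=N^{-1}\varphi_n\circ\dots\circ\varphi_1(N\kappa)$ thus tend to $\kappa$ in $C^\infty$, and we may apply \eqref{eq:V} at each step. Together with translation and scale invariance this gives $V(f_n,\kappa)=\E[V(u_n,\kappa_n)]$, and in the limit
\[V(f_\infty,\kappa)=\E[V(u,\kappa)].\]
Now let $\kappa$ be the circle $r\T$ of the disc picture and let $r\uparrow1$. By (i) and Definition \ref{def:field}(a) we get $F(f_\infty)=\E[F(u)]$. Since $F$ was arbitrary, $u=f_\infty$ a.s. This contradicts \eqref{eq:gain}.
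\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mart}]
Take first a standard exploration and $K>\|f\|$. Subtract from Lemma \ref{lem:drift} its special case $Z=0$, and let $k\to\infty$. With $T_{K+}:=\lim_{\lambda\downarrow K}T_\lambda$ we obtain
\[\E^f\big[Z\,(N_{t_2\wedge T_{K+}}-N_{t_1\wedge T_{K+}})\big]=0.\]
So $N$ stopped at $T_{K+}$ is a martingale. Taking $K$ large, the same is true of $N$ stopped at any localising time $\tau$.

For a general exploration we may assume that $D=\D$, and send any $p\in I$ to $\infty$. It follows that the inward normal derivative $\partial_n\xi_{t\wedge\tau}(p)$ is a martingale for every $p\in I$. Let $Z$ be a bounded function of $X|_{[0,t_1]}$. By \eqref{eq:xi}, the function
\[z\mapsto\E\big[Z\,(\xi_{t_2\wedge\tau}(z)-\xi_{t_1\wedge\tau}(z))\big]\]
is harmonic in $U_1$, and we may reflect it across $I$ and differentiate under the expectation. It vanishes on $I$ together with its normal derivative. Hence it vanishes in $U_1$.
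\end{proof}

\section{Gaussianity of harmonic extensions}\label{sec:gauss}

We begin by defining $\sigma$. Fix a smooth nonzero $\chi:\R\to[0,\frac14]$ supported in $[-\frac14,\frac14]$, and consider the standard exploration $\kappa_t(x)=x+it\chi(x)$. Let $B_t$ be the part of $\H$ that it removes, $\Psi_t:\H\setminus B_t\to\H$ the normalised conformal map, and $c_t$ the capacity. For $e$ supported in $[-\frac12,\frac12]$ put $\ell_t(e):=m(e\circ(\Psi_t\circ\kappa_t)^{-1})$.

Let $J_t:=h_{\kappa_t}$ under $\Gamma^{\H,0}$. By Fubini's theorem there is $\lambda_0>0$ such that $T_{\lambda_0}$ is a.s.\ continuous at $J$. Put $\rho_0:=T_{\lambda_0}(J)$, which is positive because $J_0=0$, and define
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac{\E[\ell_{\rho_0}(J_{\rho_0})^2]}{\pi\,\E[c_{\rho_0}]}\in[0,\infty).
\end{equation}

\begin{prop}\label{prop:gauss}
For any exploration of $D$, and under any $\Gamma^{D,f}$, the function $\xi_1$ is centred Gaussian with covariance $\sigma^2(G_D-G_{U_1})$.
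\end{prop}

Write $p_y(z):=-\frac1\pi\im\frac1{z-y}$ for the Poisson kernel of $\H$. For a standard exploration and real $y$ with $|y|>2$, the normal derivative of $(G_\H-G_{U_t})(z,\cdot)$ at $y$ is
\begin{equation}\label{eq:k}
k_t(z):=p_y(z)-\Phi_t'(y)\,p_{\Phi_t(y)}(\Phi_t(z)).
\end{equation}
This is the bounded harmonic function in $U_t$ that equals $p_y$ on $\partial U_t\setminus\{y\}$, and its mass is $1-\Phi_t'(y)$. The next lemma is therefore the desired covariance identity, with both points on the boundary.

\begin{lemma}\label{lem:probe}
Consider a standard exploration under $\Gamma^{\H,f}$, where $f\in C_c^\infty(\R)$. Let $\tau$ be localising, and let $y\notin\mathrm{supp}(f)$ be real with $|y|>2$. Then
\[\E[N_\tau\,\partial_n\xi_\tau(y)]=\sigma^2\,\E[1-\Phi_\tau'(y)].\]
\end{lemma}

\begin{proof}
For small $\eps$ and $t,t'\in[0,1]$ let $U_{t,t'}:=U_t\setminus(y+\eps B_{t'})$. Let $J^\eps_{t'}$ be the restriction to $(-2,2)$ of the trace of $h$ on $y+\eps\kappa_{t'}$. It is supported in $[-\frac12,\frac12]$, and we extend it by zero. By locality, the trace on $\partial U_{t,t'}$ in its natural parametrisation is
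\begin{equation}\label{eq:sum}
X_t+J^\eps_{t'}((\cdot-y)/\eps).
\end{equation}
Let $M_{t,t'}$ be its harmonic extension to $U_{t,t'}$, which is continuous in $(t,t')$. Then $\xi_t=M_{t,0}-M_{0,0}$, and we put
\[\eta_{t'}:=M_{0,t'}-M_{0,0},\qquad\rho:=T_{\lambda_0}(J^\eps),\qquad Y:=m(\eta_\rho).\]
We will compute $\E[N_\tau Y]$ in two ways. Since $X_\tau$ and $J^\eps_\rho$ are bounded, all the $O(\cdot)$ terms below have deterministic bounds.

\medskip
\emph{Step 1: given $\cF_{U_1}$, the conditional law of $J^\eps$ converges a.s.\ to the law of $J$.} Map $U_1$ onto $\H$ by $z\mapsto(\Phi_1(z)-\Phi_1(y))/(\eps\Phi_1'(y))$. By Lemma \ref{lem:markov}, the image of $h$ has conditional law $\Gamma^{\H,f_\eps}$, where
\[f_\eps=g_1\big(\Phi_1(y)+\eps\Phi_1'(y)\,\cdot\big),\qquad g_1=X_1\circ(\Phi_1\circ\gamma_1)^{-1}.\]
The distribution $g_1$ has compact support and vanishes near $\Phi_1(y)$. So $f_\eps\to0$ by Lemma \ref{lem:sob}(c).

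The maps $S_\eps(z):=(\Phi_1(y+\eps z)-\Phi_1(y))/(\eps\Phi_1'(y))$ are real on $\R$ and tend to the identity locally uniformly. Let $\kappa^\eps_{t'}$ equal $S_\eps\circ\kappa_{t'}\circ S_\eps^{-1}$ on $[-3,3]$ and the identity elsewhere. Then $\kappa^\eps\to\kappa$ in $C^\infty$. On $(-2,2)$, the distribution $J^\eps_{t'}$ is the trace of the image field on $\kappa^\eps_{t'}$, composed with $S_\eps$. The claim now follows from (ii).

\medskip
\emph{Step 2: two regressions.} Put $\Theta:=M_{\tau,\rho}-M_{\tau,0}$ and $\Lambda:=M_{\tau,\rho}-M_{0,\rho}$. We claim that
\begin{equation}\label{eq:regress}
\E[N_\tau\Theta(z)]=0\quad\text{and}\quad\E[Y\Lambda(z)]=0,\qquad z\in U_{1,1}.
\end{equation}
For fixed $t$, the family $(U_{t,t'})_{t'}$ is an exploration of $U_t$. Given $\cF_{U_t}$, the time $\rho$ is localising for it, by \eqref{eq:sum}. By Lemma \ref{lem:markov} and Proposition \ref{prop:mart}, $M_{t,\rho}(z)-M_{t,0}(z)$ has conditional mean zero given $\cF_{U_t}$. Let $K$ bound $\|X\|$ up to time $\tau$, and let $\tau_j=2^{-j}\lceil2^j\tau\rceil$. Summing over the values of $\tau_j$ gives
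\[\E\big[N_\tau\mathbf 1_{\{\|X_{\tau_j}\|\le K+1\}}\big(M_{\tau_j,\rho}(z)-M_{\tau_j,0}(z)\big)\big]=0.\]
Bounded convergence yields the first identity. The second is proved in the same way, with the two explorations exchanged.

\medskip
\emph{Step 3: the interaction between the two bumps.} On $y+\eps\kappa_\rho$, the boundary value of $\eta_\rho$ is supported in $[-\frac12,\frac12]$, and there it equals $J^\eps_\rho-\cH f(y+\eps\kappa_\rho)$. The last term is uniformly $O(\eps)$, because $f$ vanishes near $y$. So $\eta_\rho(z)=\cH d\,(\Psi_\rho((z-y)/\eps))$, where $d$ is supported in $[-1,1]$, $\|d\|=O(1)$ and $m(d)=\ell_\rho(J^\eps_\rho)+O(\eps)$. Expanding the Poisson kernel at $\infty$ we get
\begin{equation}\label{eq:eta}
Y=\eps\,\ell_\rho(J_\rho^\eps)+O(\eps^2),\qquad\eta_\rho(z)=Yp_y(z)+O(\eps^2)\quad\text{for }|z|\le1.
\end{equation}

Let $W$ be the bounded harmonic function in $U_{\tau,\rho}$ with continuous boundary values $\eta_\rho$ on the part of the boundary in $\{|z|\le1\}$, $\xi_\tau$ on the part in $\{|z-y|\le\eps\}$, and zero elsewhere. The function $M_{0,0}+\xi_\tau+\eta_\rho-W$ has the boundary value of $M_{\tau,0}$ away from the small bump, and that of $M_{0,\rho}$ near it. By locality it equals $M_{\tau,\rho}$. In other words,
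\begin{equation}\label{eq:glue}
\Theta=\eta_\rho-W,\qquad\Lambda=\xi_\tau-W.
\end{equation}
By \eqref{eq:xi} and reflection, $\xi_\tau=O(\eps)$ on the small bump. With \eqref{eq:eta} and the maximum principle this gives $W=O(\eps)$.

Recall $k_t$ from \eqref{eq:k}. The boundary values of $W-Yk_\tau$ are $O(\eps^2)$ in $\{|z|\le1\}$, are $O(\eps)$ in $\{|z-y|\le\eps\}$, and vanish elsewhere. The harmonic measure of a half disc of radius $r$, as a function on the rest of $\H$, has mass $4r$. Therefore $m(W)=Y(1-\Phi_\tau'(y))+O(\eps^2)$. Applying $m$ to the second identity in \eqref{eq:regress}, we find
\begin{equation}\label{eq:first}
\E[N_\tau Y]=\E\big[Y^2(1-\Phi_\tau'(y))\big]+O(\eps^3).
\end{equation}

\medskip
\emph{Step 4: the residue at the small bump.} Let $v$ be harmonic in the half annulus $\{\frac14<|z-y|<\frac34\}\cap\H$ and zero on its real sides. Then $v=\im\sum_{j\in\mathbb Z}b_j(z-y)^j$ with real $b_j$, and we put $q(v):=-\pi b_{-1}$. This is the coefficient of $p_y$ in $v$. It is a fixed combination of two sine-averages, so it commutes with the expectations in \eqref{eq:regress}. We have $q(\eta_\rho)=Y$ and $q(\xi_\tau)=0$, so \eqref{eq:glue} gives $q(\Theta)=Y+q(\Lambda)$.

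Let $\Psi^\eps(z):=y+\eps\Psi_\rho((z-y)/\eps)$. Near $y$, the function $\Lambda$ vanishes on $\partial U_{\tau,\rho}$ and equals $\xi_\tau+O(\eps)$. By reflection we can write $\Lambda=\im(F\circ\Psi^\eps)$, where $F$ is holomorphic on $\{|z-y|<\frac78\}$ and real on $\R$, and $\im F=\xi_\tau+O(\eps)$. Thus $F'(y)=\partial_n\xi_\tau(y)+O(\eps)$, and $F'$ and $F''$ are $O(1)$ on smaller discs. On the circle $|z-y|=\frac12$, \eqref{eq:hydro} gives
\[F(\Psi^\eps(z))=F(z)+\eps^2c_\rho\frac{F'(z)}{z-y}+O(\eps^3).\]
Integrating around this circle, $q(\Lambda)=-\pi\eps^2c_\rho\,\partial_n\xi_\tau(y)+O(\eps^3)$. Applying $q$ to the first identity in \eqref{eq:regress}, we find
\begin{equation}\label{eq:second}
\E[N_\tau Y]=\pi\eps^2\,\E\big[c_\rho\,N_\tau\,\partial_n\xi_\tau(y)\big]+O(\eps^3).
\end{equation}

Finally, equate \eqref{eq:first} and \eqref{eq:second}, divide by $\eps^2$ and let $\eps\to0$. The variables $\Phi_\tau'(y)$ and $N_\tau\partial_n\xi_\tau(y)$ are bounded and $\cF_{U_1}$-measurable. So Step 1, \eqref{eq:eta} and the choice of $\lambda_0$ give
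\[\E[\ell_{\rho_0}(J_{\rho_0})^2]\;\E[1-\Phi_\tau'(y)]=\pi\,\E[c_{\rho_0}]\;\E[N_\tau\,\partial_n\xi_\tau(y)].\]
By \eqref{eq:sigma} this is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Take $D=\D$. By (ii) and \eqref{eq:xi}, it suffices to treat a dense set of $f$. So let $f$ be smooth and vanish on an open arc $I'\subset I$. For a localising time $\tau$ put
\[Q(z,w):=\E\big[\xi_\tau(z)\xi_\tau(w)-\sigma^2(G_\D-G_{U_\tau})(z,w)\big].\]
We have the bounds \eqref{eq:xi} and $0\le G_\D-G_{U_\tau}\le G_\D-G_{U_1}$. Hence $Q$ is harmonic in each variable on $U_1$, vanishes when either variable is in $I'$, and may be differentiated under the expectation up to $I'$.

Fix $p\in I'$ and send it to $\infty$. Lemma \ref{lem:probe} and \eqref{eq:k} say that the mixed normal derivative of $Q$ vanishes at $(p,p')$, for all $p'\in I'\setminus\{p\}$ close to $p$. So the harmonic function $w\mapsto\partial_nQ(p,w)$ vanishes on an arc together with its normal derivative, and is identically zero. This holds for every $p\in I'$. The same argument in the first variable gives $Q=0$.

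Since $\tau$ was arbitrary, $\xi_t(z)\xi_t(w)-\sigma^2(G_\D-G_{U_t})(z,w)$ is a local martingale. Thus the continuous local martingales $\xi(z)$, $z\in U_1$, start from zero and have the deterministic brackets
\[\langle\xi(z),\xi(w)\rangle_t=\sigma^2(G_\D-G_{U_t})(z,w).\]
By L\'evy's characterisation, every finite linear combination of them is a deterministic time change of Brownian motion. The proposition follows.
\end{proof}

\section{Polynomials in independent free fields}\label{sec:poly}

Let $\bh=(h_1,h_2,h_3)$ be independent zero boundary GFFs in $\D$, extended by zero, and write $G=G_\D$. From the explicit formula for $G$,
\begin{equation}\label{eq:G}
0\le G(z,w)\le\frac1{2\pi}\log\frac2{|z-w|},\qquad|\nabla G(z,w)|\le\frac C{|z-w|}\qquad(z,w\in\overline\D).
\end{equation}
For $k\le3$, mollify $h_1,\dots,h_k$, multiply them, and integrate against a bounded density on $\D$ or on a curve in $\overline\D$. By \eqref{eq:G} and dominated convergence the result converges in $L^2$, and the limits have covariance kernel $G^k$. This defines the product $h_1\cdots h_k$ and its traces.

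The limit is the same if we mollify in other conformal coordinates or along a curve, because mixed second moments have the same limit. So the product is a local function of $\bh$, and it commutes with conformal maps and with taking traces. The same construction applies inside $\D$ when smooth functions are added to the $h_i$.

\begin{lemma}\label{lem:chain}
Let $h=h_1\cdots h_k$ with $1\le k\le3$. There is a version of the traces such that a.s.\ $\gamma\mapsto h_\gamma$ is continuous from the space of all curves in $\overline\D$, with the $C^\infty$ topology, to $H^{-s}$. Moreover a.s.\ Definition \ref{def:field}(b) holds for all annuli at once, and $h|_\T=0$.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ be curves whose inverses are $R$-Lipschitz, and let $\delta=\|\gamma-\gamma'\|_\infty$. Then $\E\|h_\gamma-h_{\gamma'}\|^2$ is a constant times the integral over $\T^2$ of
\[\Delta(x,y):=G^k(\gamma(x),\gamma(y))-G^k(\gamma(x),\gamma'(y))-G^k(\gamma'(x),\gamma(y))+G^k(\gamma'(x),\gamma'(y))\]
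against the convolution kernel with Fourier coefficients $(1+j^2)^{-s}$. This kernel is in $L^p$ for some $p>1$. By \eqref{eq:G}, $\Delta$ is bounded in every $L^q$, $q<\infty$, in terms of $R$ and $q$. Also, for small $\delta$, $|\Delta|\le C_R\,\delta^{1/2}\log^3(1/\delta)$ on $\{|x-y|\ge\delta^{1/2}\}$. H\"older's inequality now gives $a=a(s)>0$ with
\[\E\|h_\gamma-h_{\gamma'}\|^2\le C_R\,\delta^{2a}.\]
By hypercontractivity \cite[Chapter 5]{Jan}, the $L^q$ norm of $\|h_\gamma-h_{\gamma'}\|$ is at most $C_Rq^{3/2}\delta^a$ for all $q\ge2$.

Fix an integer $l>3/(2a)$. Let $\mathcal C_R$ be the set of curves as above with $C^l$ norm at most $R$. In the uniform norm it has $2^{-j}$-nets of size $\exp(C_R2^{j/l})$ \cite{KT}. Choosing $q$ of order $2^{j/l}$, the largest increment between points of the $j$th and $(j+1)$st nets at distance $O(2^{-j})$ has expectation at most $C_R2^{3j/(2l)}2^{-aj}$. This is summable, so chaining gives a continuous version on $\mathcal C_R$. These versions are a.s.\ consistent for $R\in\mathbb N$, and every $C^\infty$ convergent sequence of curves lies in one $\mathcal C_R$.

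Property (b) passes to the limit from the mollified fields for countably many annuli and test functions, and extends to all of them by continuity. Finally $h|_\T=0$ because $G$ vanishes on $\T$.
\end{proof}

\begin{corollary}\label{cor:gff}
For every $\sigma\ge0$, the laws of $\cH_Df+\sigma h^D_{\gff}$ satisfy Assumptions \ref{ass}.
\end{corollary}

\begin{proof}
Conformal invariance is standard, and (i) and (ii) follow from Lemmas \ref{lem:harm} and \ref{lem:chain}. Given the GFF outside $U$, its restriction to $U$ is a harmonic function plus an independent copy of $h^U_{\gff}$ \cite[Chapter 1]{BP}. The latter has boundary value zero, so the harmonic function is the extension of the trace on $\partial U$. This gives (iv).
\end{proof}

Let $\mu$ be the law on $(H^{-s})^3$ of three independent centred Gaussian distributions on $\T$ with covariance $K(\theta-\theta')$, where $K(\theta):=1-\frac1{2\pi}\log|1-e^{i\theta}|$.

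\begin{lemma}\label{lem:equiv}
Let $u:\D\to\R^3$ be harmonic, and let $\psi$ map $\D$ conformally onto a domain $U$ with $\overline U\subset\D$. Then the law of the trace of $u+\bh$ on $\psi|_\T$ is equivalent to $\mu$.
\end{lemma}

\begin{proof}
Let $C_0$ be convolution with $K$. Its eigenvalues are comparable to $(1+|j|)^{-1}$. The kernel $G(\psi(e^{i\theta}),\psi(e^{i\theta'}))-K(\theta-\theta')$ is smooth. So the covariance of each component is $C_0^{1/2}(1+S)C_0^{1/2}$, where $S$ has a smooth kernel and is in particular Hilbert--Schmidt. If $(1+S)w=0$ then $w$ is smooth, and $C_0^{-1/2}w$ defines a smooth signed measure on $\partial U$ of zero Green energy. Hence $w=0$, and $1+S$ is invertible. The mean is smooth, so it lies in the Cameron--Martin space. These are the conditions for equivalence in the Feldman--H\'ajek theorem \cite[Chapter 6]{Bog}.
\end{proof}

From now on $P(x):=x_1x_2x_3+x_1+2x_2$.

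\begin{lemma}\label{lem:decode}
There is a Borel map $\mathsf d:H^{-s}\to(H^{-s})^3$ such that $\mathsf d(P(v))=v$ for $\mu$-a.e.\ $v$. Moreover $P(v)$ is a.s.\ not a bounded function.
\end{lemma}

\begin{proof}
For a polynomial $A$ on $\R^3$, let ${:}A{:}$ be the Wick polynomial of $v$ under $\mu$, which is a random distribution on $\T$. Since $P$ has degree one in each variable, ${:}P{:}=P(v)$. Let $\cA$ be the vector space of those $A$ for which ${:}A{:}$ is a.s.\ a measurable function of $P(v)$. We claim that for $k\ge1$,
\begin{equation}\label{eq:closed}
A,B\in\cA\quad\Longrightarrow\quad[A,B]_k:=\sum_{i_1,\dots,i_k}(\partial_{i_1}\cdots\partial_{i_k}A)(\partial_{i_1}\cdots\partial_{i_k}B)\in\cA.
\end{equation}

Let $\phi$ be smooth, and let $\chi_\eps$ be a smooth probability density on $[\eps,2\eps]$. Let $Z_\eps$ be the pairing of ${:}A{:}\otimes{:}B{:}$ with $\phi(\theta)\chi_\eps(\theta'-\theta)$. This is a function of $P(v)$. Wick's formula \cite[Chapter 3]{Jan} gives the finite sum
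\[Z_\eps=\sum_{k\ge0}\frac1{k!}\int\chi_\eps(a)K(a)^kI_k(a)\,da,\qquad I_k(a):=\int\phi(\theta)\;{:}\nabla^kA(v(\theta))\cdot\nabla^kB(v(\theta+a)){:}\;d\theta.\]
Second moments of the $I_k$ are sums of integrals of products of translates of $K$. Now $K$ is in every $L^q$, $q<\infty$, and $\|K(\cdot+a)-K\|_{L^2}\le C|a|^{1/2}$ by Parseval's identity. So H\"older's inequality gives $\E|I_k(a)-I_k(0)|^2\le C|a|^{1/2}$. Therefore, in $L^2(\mu)$,
\begin{equation}\label{eq:ope}
Z_\eps=\sum_{k\ge0}\frac{L_k(\eps)}{k!}\,\big({:}[A,B]_k{:},\phi\big)+o(1),\qquad L_k(\eps):=\int\chi_\eps K^k\sim\Big(\frac{\log(1/\eps)}{2\pi}\Big)^k.
\end{equation}
Dividing by the largest $L_k(\eps)$ and letting $\eps\to0$ shows that the top coefficient is a function of $P(v)$. We subtract that term and repeat. This proves \eqref{eq:closed}.

We now apply \eqref{eq:closed}, starting from $P\in\cA$. Put $A_1=x_1+2x_2$ and $A_3=x_1x_2x_3$, so that $P=A_3+A_1$. We have $[P,P]_2=2|x|^2$ and $[|x|^2,P]_1=6A_3+2A_1$. Hence $A_1,A_3\in\cA$. Next,
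\[A_2:=[A_1,A_3]_1=x_2x_3+2x_1x_3,\qquad[A_1,A_2]_1=4x_3,\qquad[x_3,A_2]_1=2x_1+x_2.\]
So $x_1,x_2,x_3\in\cA$, which is the first claim.

For the second, take $A=B=P$ and $\phi=1$ in \eqref{eq:ope}. Since $[P,P]_3=6$, the ratio $Z_\eps/L_3(\eps)$ tends to a nonzero constant. On the event that $P(v)$ is bounded, it tends to zero.
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\chi:\T\to[0,1]$ be smooth, equal to $0$ on one arc and to $1$ on another. Let $U$ be the star-shaped domain with radial function $1-(1-r)\chi$. Linear interpolation of radial functions gives an exploration from $\D$ to $U$, and another from $U$ to $r\D$.

Apply Proposition \ref{prop:gauss} to the first, and then to the second conditionally on $\cF_U$, using Lemma \ref{lem:markov}. We find that $\cH_{r\D}(h|_{r\T})-\cH_\D f$ is the sum of two independent centred Gaussian functions, with covariances $\sigma^2(G_\D-G_U)$ and $\sigma^2(G_U-G_{r\D})$.
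\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Corollary \ref{cor:gff}. For the other, let $h$ have law $\Gamma^{\D,f}$. By (iii) and (iv), the traces $h|_{r\T}$ form a Markov process as $r$ decreases from $1$. A trace is determined by its harmonic extension, so Proposition \ref{prop:main} identifies the transition kernels of this process. They are those of $\cH f+\sigma h^\D_{\gff}$.

By Definition \ref{def:field}(b), the two fields have the same law on $\D\setminus\{0\}$. As $f$ was arbitrary, M\"obius invariance gives the same on $\D\setminus\{z\}$ for each $z\in\D$. The supports of finitely many test functions always miss some point, so the laws agree on $\D$. Other domains follow from (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $x\in(H^{-s})^3$ let $\Pi^x$ be the law of the distribution $h=P(\cH x+\bh)$ on $\D$. Put $\tilde\Gamma^f:=\Pi^{\mathsf d(f)}$, and let $\nu$ be the law of $P(v)$ under $\mu$.

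Let $\psi$ and $U$ be as in Lemma \ref{lem:equiv}, and let $v$ be the trace of $\cH x+\bh$ on $\psi|_\T$. By the Markov property of the GFF, the conditional law of $h\circ\psi$ given $\bh$ outside $\overline U$ is $\Pi^v$. The trace of $h$ on $\psi|_\T$ is $g=P(v)$. By Lemmas \ref{lem:equiv} and \ref{lem:decode}, its law is equivalent to $\nu$ and $v=\mathsf d(g)$ a.s. Outside $\overline U$, the field $h$ is a function of $\bh$ there, and it determines $g$. So the tower property shows that under every $\Pi^x$,
\begin{equation}\label{eq:cm}
\text{the conditional law of }h\circ\psi\text{ given }h|_{\D\setminus\overline U}\text{ is }\tilde\Gamma^g.
\end{equation}
This is the Markov property, with a kernel that depends on neither $x$ nor $\psi$.

It remains to modify $\tilde\Gamma$ on a $\nu$-null set so that (i) and (iii) hold for every $f$. Take $x=0$ and $\psi(z)=z/2$ in \eqref{eq:cm}. The almost sure event of Lemma \ref{lem:chain} has full conditional probability. Hence there is a Borel set $\mathcal B_0$ with $\nu(\mathcal B_0)=1$ such that, for $f\in\mathcal B_0$, $\tilde\Gamma^f$ is the law of a field with boundary value $f$. By Lemma \ref{lem:decode} we may assume that $\mathcal B_0$ contains no smooth function.

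Let $\omega$ be a M\"obius automorphism of $\D$, and write $\Gamma\circ\omega$ for the law of $h\circ\omega$ when $h$ has law $\Gamma$. Applying the above to $\psi$ and $\psi\circ\omega$ shows that $\omega$ preserves $\nu$-null sets, and that $\tilde\Gamma^{f\circ\omega}=\tilde\Gamma^f\circ\omega$ for $\nu$-a.e.\ $f$. We make this identity exact by a standard device \cite[Appendix B]{Zim}. Let $\mathcal B$ be the set of $f$ such that $f\circ\omega\in\mathcal B_0$ for Haar-a.e.\ $\omega$, and such that $\omega\mapsto\tilde\Gamma^{f\circ\omega}\circ\omega^{-1}$ is Haar-a.e.\ constant. For $f\in\mathcal B$ let $\Gamma^{\D,f}$ be this constant.

The set $\mathcal B$ is Borel, is M\"obius invariant, and contains no smooth function. For $f\in\mathcal B$ we have $\Gamma^{\D,f\circ\omega}=\Gamma^{\D,f}\circ\omega$ for all $\omega$. Also $\Gamma^{\D,f}$ is of the form $\Pi^x$, and is the law of a field with boundary value $f$. By Fubini's theorem, $\nu(\mathcal B)=1$ and $\Gamma^{\D,f}=\tilde\Gamma^f$ for $\nu$-a.e.\ $f$.

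Put $\Gamma^{\D,0}:=\Pi^0$, and for $f\notin\mathcal B\cup\{0\}$ let $\Gamma^{\D,f}$ be the point mass at $\cH f$. This family is M\"obius covariant, so it extends to all domains in such a way that (i) and (iii) hold. For $f\in\mathcal B\cup\{0\}$, property (iv) is \eqref{eq:cm}. For the other $f$, the trace of $\cH f$ on $\partial U$ is smooth and nonzero, so (iv) holds trivially.

Under $\Gamma^{D,0}$, the variable $(h,\phi)$ is a sum of elements of the first and third Wiener chaoses. So it has all moments, and the covariance kernel is $G_D^3+5G_D$. This is not a multiple of $G_D$, so $h$ is not a mixture of multiples of the GFF. Finally, for nonzero $\phi\ge0$ the third chaos component is nonzero. The tail of $|(h,\phi)|$ at level $t$ is then at least $\exp(-Ct^{2/3})$ for large $t$ \cite[Chapter 6]{Jan}, so $h$ is not Gaussian.
\end{proof}

\end{document}
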